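\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}

\begin{center}
{\bf BOUNDS ON THE SECONDARY PHASE IN BORON NITRIDE FILMS\\ FROM X-RAY ABSORPTION INTENSITIES}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{flushleft}
{\bf ABSTRACT}
\end{flushleft}

The three satellites of the B K-edge $\pi^*$ line of $sp^2$ BN are attributed to B atoms that have lost one, two or three N neighbors. Their areas are shown here to give a sharp lower bound on the mean size of the nitrogen-free domains, whatever the arrangement of the defects. For the pulsed laser deposited films of Chaiken {\it et al.}\ the bound is 9 to 14 lattice sites, within 6\% of the best possible value. It rises to 21 to 32 sites if oxygen is at most two-coordinated. Independently placed point defects and convex voids, with any distribution of sizes, can supply less than 40\% of the third satellite. The range of triangular void sizes compatible with the spectra is determined exactly. The results assume honeycomb layers, fully coordinated N, and line areas proportional to site populations.

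\begin{flushleft}
{\bf INTRODUCTION}
\end{flushleft}

Near-edge x-ray absorption resolves the local bonding of boron even in BN films with little long-range order. Chaiken {\it et al.}\ used it to show that their laser deposited films were mainly $sp^2$ bonded, and found three narrow lines above the 192.0 eV $\pi^*$ exciton.\cite{chaiken} They considered stacking disorder and N vacancies as causes, and favored a secondary rhombohedral phase (rBN), since an rBN powder showed similar lines.

Jim\'enez {\it et al.}\ later assigned the satellites to N vacancies and compared the intensities with a random model of defect formation.\cite{jimenez} Subsequent studies identified the four lines, labeled $W$, $X$, $Y$ and $Z$, with BN$_3$, BN$_2$O, BNO$_2$ and BO$_3$ sites.\cite{niibe,caretti,huber,mcdougall} The most detailed structural model is that of Huber {\it et al.}, in which two-coordinated O atoms line triangular voids.\cite{huber} Precipitated B$_2$O$_3$ has also been proposed as a contributor to $Z$.\cite{caretti,huber} The lines are now used as a measure of damage, in electron energy-loss as well as x-ray spectra.\cite{byrne}

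These studies identify the first coordination shell and exhibit structures that can produce the lines. To our knowledge, none determines what {\it every} structure with the measured intensities must have in common. That question is treated here. The answer assigns a minimum size to the secondary phase, and it provides tests that reject the void model in its random forms.

\begin{flushleft}
{\bf DETAILS OF THE ANALYSIS}
\end{flushleft}

No new measurements are reported. The line areas in Table 1 are those of Ref.~\cite{chaiken}. Three assumptions are made.

(i) Each $sp^2$ layer is a honeycomb lattice of cation and anion sites. A cation site holds B or is empty. An anion site holds N or is {\it defective}, that is, oxygen-bearing or empty.

(ii) Every N atom has three B neighbors.

(iii) The areas $W,X,Y,Z$ are proportional to the numbers of B atoms with 0, 1, 2, 3 defective neighbors. The same letters will denote these numbers.

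The assumptions cover the vacancy, substitution and void models, and any mixture of them. The number of contacts between B atoms and defective sites is
\[
s=X+2Y+3Z .
\]

The anion sites form a triangular lattice, which we label by integer triples $p$ with $p_1+p_2+p_3=0$. Cation sites are the triples $c$ with sum $-1$. The neighbors of $c$ form the {\it triangle} $\{c+e_1,c+e_2,c+e_3\}$, where the $e_a$ are unit vectors. A {\it domain} is a maximal set of defective sites connected through nearest neighbors of the anion lattice. If the domains have $n_j$ sites, then
\[
\bar n=\sum_j n_j^2\Big/\sum_j n_j
\]
is the mean size of the domain containing a randomly chosen defective site. Domains may be taken to be finite, since an unbounded one satisfies any lower bound on size.

In the {\it triangular void model},\cite{huber} a void of side $m$ is a triangular array of $m(m+1)/2$ missing B atoms. Anions with three missing neighbors are absent, the $3m$ anions with one missing neighbor are O, and no anion has exactly two. Distinct voids contain no neighboring cation sites. The rim of a void consists of six {\it corner} B atoms, each bonded to one of its O atoms, and $3(m-1)$ {\it edge} B atoms, each bonded to two. Different voids may share rim atoms.

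\begin{table}[t]
\begin{center}
\small
\begin{tabular}{||l|c|c|c|c||}
\hline\hline
 & Film 1 & Film 2 & Film 3 & rBN \\
\hline\hline
\multicolumn{5}{||c||}{Measured areas, $W=1$}\\
\hline
$X$ & 0.37 & 0.31 & 0.19 & 0.30\\
$Y$ & 0.25 & 0.16 & 0.18 & 0.27\\
$Z$ & 0.26 & 0.21 & 0.22 & 0.34\\
\hline
\multicolumn{5}{||c||}{Mean domain size}\\
\hline
Lower bound $\nu_3$, Eq.~(\ref{nu3}) & 9.2 & 9.3 & 14.2 & 14.1\\
Explicit structure & 9.7 & 9.7 & 14.6 & 14.5\\
Lower bound $\nu_2$, Eq.~(\ref{nu2}) & 21.0 & 21.4 & 32.0 & 31.8\\
\hline
\multicolumn{5}{||c||}{$Z$ allowed by random models}\\
\hline
Independent defects, maximum, Eq.~(\ref{bool}) & 0.097 & 0.057 & 0.034 & 0.081\\
Same, with threefold symmetry & 0.040 & 0.019 & 0.020 & 0.043\\
Ideal void solution, right side of Eq.~(\ref{ideal}) & 0.190 & 0.085 & 0.091 & 0.243\\
\hline
\multicolumn{5}{||c||}{Triangular voids}\\
\hline
Largest mean side, Eq.~(\ref{side}) & 2.62 & 2.42 & 2.95 & 2.91\\
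\hline\hline
\end{tabular}
\end{center}
\caption{Published B K-edge areas\protect\cite{chaiken} and the bounds derived from them (rounded). Film 1 was grown with 0.48 kV Ar and N ions, film 2 with 0.48 kV N ions, and film 3 with 1 kV N ions. The last column is the rBN powder standard.}
\end{table}

\begin{flushleft}
{\bf RESULTS}
\end{flushleft}

We first bound the size of one domain and then average over a film. For a domain $S$ of $n$ sites, let $x,y,z$ count the triangles with one, two and three vertices in $S$. Each site lies in three triangles, so $x+2y+3z=3n$.

\medskip\noindent
{\bf Result 1.} {\it Every domain satisfies
\begin{equation}\label{iso}
18n\le x^2+4xy+y^2+3x-3y .
\end{equation}
For any integers $x\ge3$ and $y\ge0$ with $x\equiv y \pmod 3$, there is a domain with these counts and the largest integer $n$ allowed by Eq.~(\ref{iso}).}

\medskip\noindent
{\it Proof.} Let $C$ be a finite connected set of integer triples with common sum $\sigma$. Suppose it contains $t(C)$ complete triangles $\{c+e_1,c+e_2,c+e_3\}$. Put $\ell(C)=1+\sigma-\sum_a\min_C p_a$, so that $\ell=1$ for a single point. We claim that
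\begin{equation}\label{merge}
|C|-t(C)\ge\ell(C).
\end{equation}
The argument is the merging argument of bootstrap percolation, which Salo and Schabanel have used in this geometry.\cite{salo}

Let two sets with coordinate minima $\mu_a$ and $\mu_a'$ contain adjacent points $p$ and $p'$. Then $\sum_a\max(\mu_a,\mu'_a)\le\sum_a\max(p_a,p'_a)=\sigma+1$. Since $\min(\mu_a,\mu_a')=\mu_a+\mu_a'-\max(\mu_a,\mu_a')$, the value of $\ell$ for their union is at most the sum of their separate values.

Now insert the points of $C$ in order of increasing $p_1$, and follow the sum of $\ell$ over the connected components. Each insertion raises this sum by at most 1. The vertex $c+e_1$ of a complete triangle arrives after the other two and lowers no coordinate minimum of their component, so its insertion does not raise the sum. There are $t(C)$ such vertices, which proves Eq.~(\ref{merge}).

Let $\mu_a$ and $M_a$ be the minimum and maximum of $p_a$ on $S$. Apply Eq.~(\ref{merge}) first to $S$, and then to $-D$, where $D$ is the set of cation sites adjacent to $S$. The set $-D$ is connected and has $x+y+z$ points, sum $\sigma=1$ and minima $-M_a$. It contains one complete triangle for each site of $S$. The two applications give
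\begin{align*}
A&\equiv n-z=\tfrac13(x+2y)\ \ge\ \ell\equiv1-\textstyle\sum_a\mu_a,\\
A'&\equiv x+y+z-n=\tfrac13(2x+y)\ \ge\ \ell'\equiv2+\textstyle\sum_a M_a .
\end{align*}

Next we count the sites of the enclosing hexagon $\mu_a\le p_a\le M_a$. Write $T(k)=k(k+1)/2$. The region in which all $p_a\ge\mu_a$ has $T(\ell)$ sites. Its corner $p_a>M_a$ has $T(b_a)$ sites, where $b_a=\ell-1-(M_a-\mu_a)\ge0$. A site of $S$ with $p_3=\mu_3$ shows that $M_1+M_2+\mu_3\ge0$, and the same holds cyclically. Hence the three corners are disjoint, and summing the three inequalities gives $x_0\equiv2\ell'-\ell\ge3$. Also $y_0\equiv2\ell-\ell'=\sum_a b_a\ge0$. Therefore
\begin{equation}\label{hull}
n\le T(\ell)-\sum_aT(b_a)=\tfrac16G(\ell,\ell')-\tfrac12\sum_a\left(b_a-\tfrac13y_0\right)^2,
\end{equation}
where $G(\ell,\ell')=4\ell\ell'-\ell^2-\ell'^2+3(\ell'-\ell)$. Expanding the quadratic gives
\[
G(A,A')-G(\ell,\ell')=(A-\ell)(x+x_0-3)+(A'-\ell')(y+y_0+3)\ge0 .
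\]
The right side of Eq.~(\ref{iso}) equals $3G(A,A')$, so Eq.~(\ref{iso}) follows.

For the converse, set $\ell=(x+2y)/3$ and choose integers $b_a$ with sum $y$, as nearly equal as possible. Any two of them sum to at most $\lceil2y/3\rceil\le\ell-1$, so cutting off the three corners leaves a hexagon, possibly degenerate. It has $T(\ell)-\sum T(b_a)$ sites and $T(\ell-1)-\sum T(b_a)$ complete triangles. Its value of $A$ is thus $\ell$.

The number of partly filled triangles of any domain equals its number of maximal straight rows. Indeed, each such triangle has two edges leaving the domain, each row has two such edges at its ends, and each edge lies in one triangle. The hexagon has $\sum(\ell-b_a)=x+y$ rows, so its counts are $x$ and $y$. The last term of Eq.~(\ref{hull}) is 0 or $-1/3$, so its size is the largest integer allowed. \hfill$\square$

\medskip
Maximizing Eq.~(\ref{iso}) over $x-y$ gives $(x+y)^2\ge12n-3$, the classical bound of Harary and Harborth.\cite{harary} Equation~(\ref{iso}) keeps the two kinds of boundary atom separate, as the spectrum does. The gain is slight when $x\approx y$, as in Table 1, and approaches a factor of $3/2$ in $n$ when one kind dominates.

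\medskip\noindent
{\bf Result 2.} {\it Any film obeying (i)--(iii) has
\begin{equation}\label{nu3}
\bar n\ \ge\ \nu_3=\frac{(X+2Y+3Z)(X+5Y+6Z)}{X^2+4XY+Y^2}.
\end{equation}
If no defective site has three B neighbors, as in the triangular void model, then
\begin{equation}\label{nu2}
\bar n\ \ge\ \nu_2=\frac{3\,(X+2Y+3Z)(2X+7Y+9Z)}{2\,(X^2+4XY+Y^2)}.
\end{equation}}

\noindent
{\it Proof.} By Eq.~(\ref{iso}), domain $j$ obeys $n_j\ge f(x_j/n_j,\,y_j/n_j)$, where
\[
f(\xi,\eta)=\frac{18-3\xi+3\eta}{\xi^2+4\xi\eta+\eta^2}.
\]
The arguments lie in the convex region $\xi>0$, $\eta\ge0$, $\xi+2\eta\le3$. Put $u=\xi+(2+\sqrt3)\eta$ and $v=\xi+(2-\sqrt3)\eta$. Then
\[
f=\frac{18}{uv}+\frac{\alpha}{v}-\frac{\beta}{u},\qquad
\alpha=\tfrac32(\sqrt3-1),\quad \beta=\tfrac32(\sqrt3+1),
\]
and
\[
f_{uu}=\frac{36-2\beta v}{u^3v},\qquad
f_{vv}=\frac{36+2\alpha u}{uv^3},\qquad
f_{uv}=\frac{18}{u^2v^2}.
\]
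Since $v\le3$, we have $36-2\beta v>9$. The Hessian is therefore positive definite, and $f$ is convex.

No triangle meets two domains, and by (ii) every partly filled triangle surrounds a B atom. Hence $\sum x_j=X$ and $\sum y_j=Y$. With $n_t=\sum n_j$, Jensen's inequality with weights $n_j/n_t$ gives
\[
\bar n\ge f\!\left(\frac X{n_t},\frac Y{n_t}\right)=\frac{n_t(18n_t-3X+3Y)}{X^2+4XY+Y^2}.
\]
The right side increases with $n_t$ for $n_t\ge s/3$. A defective site has at most three B neighbors, so $n_t\ge s/3$, which yields Eq.~(\ref{nu3}). If it has at most two, then $n_t\ge s/2$, which yields Eq.~(\ref{nu2}). \hfill$\square$

\medskip
Equation~(\ref{nu3}) is an equality for a film of identical hexagons from Result 1 with $y$ divisible by 3 and no missing B. It is also nearly attained for each measured spectrum. Let $H_n$ denote the hexagons
\begin{gather*}
H_7=(6,3,3),\quad H_8=(8,2,4),\quad H_{10}=(7,4,5),\\
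H_{12}=(6,6,6),\quad H_{14}=(8,5,8),\quad H_{16}=(7,7,9),
\end{gather*}
listed by their counts $(x,y,z)$. The mixtures
\begin{gather*}
3H_7+H_{10}+2H_{12},\qquad 2H_8+11H_{10},\\
35H_{12}+12H_{14}+54H_{16},\qquad 4H_{12}+3H_{14}+6H_{16}
\end{gather*}
reproduce $X:Y:Z$ exactly for the four columns of Table 1.

They can also match $W$. With their B neighbors, the six hexagons fit in parallelograms of 16, 16, 20, 25, 25 and 30 cation sites, which is fewer than 2.3 per defective site. The data provide $3(W+X+Y+Z)/s>3$ per defective site, and the surplus can be filled with perfect BN. The mean sizes of the mixtures, given in Table 1, exceed $\nu_3$ by less than 6\%.

Large domains can form by chance at high defect density, so a separate test of randomness is needed. Call the defects {\it independent} if each possible defect, specified by its shape and position, occurs independently with a translation-invariant probability. A defect either makes one anion site defective, or removes the B atoms in a convex region and makes all adjacent anion sites defective. Overlaps are allowed, and the distribution of sizes and shapes is arbitrary. This is a lattice form of the Boolean model of stochastic geometry.\cite{chiu} In the next two results $W,X,Y,Z$ are expected numbers.

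\medskip\noindent
{\bf Result 3.} {\it Independent defects satisfy
\begin{equation}\label{bool}
Z\ \le\ \frac{\left[W+\frac13(2X+Y)\right]^3}{W(W+X)}-(W+X+Y).
\end{equation}
If their distribution has threefold symmetry, then
\[
Z=W\left(\frac{3W+2X+Y}{3W+X}\right)^3-(W+X+Y).
\]}

\noindent
{\it Proof.} The six cation sites around a B atom form three pairs, one pair attached to each of its anions. Any choice of one site from each pair contains either two opposite sites or three alternate sites, so its convex hull contains the central atom. A single defect that spares the B atom can therefore affect at most two of its anions.

Condition on the survival of this atom. The defects that spare it remain independent. Let $1/u_a$ be the probability that there is no defect affecting anion $a$ alone. Let $1/v_a$ be the probability that there is none affecting just the other two anions, $b$ and $c$. Let $X_a$ be the part of $X$ in which $a$ is defective, and $Y_a$ the part of $Y$ in which $b$ and $c$ are. Comparing each event with the event that all three anions are N gives
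\begin{gather*}
\frac{W+X_a}{W}=u_a,\qquad
\frac{W+X_b+X_c+Y_a}{W}=u_bu_cv_a,\\
\frac{W+X+Y+Z}{W}=\prod_a u_av_a=\frac{\prod_a(u_bu_cv_a)}{\prod_a u_a}.
\end{gather*}
By the arithmetic-geometric mean inequality, the numerator is at most $[1+(2X+Y)/3W]^3$. The denominator is at least $1+X/W$. This proves Eq.~(\ref{bool}). With threefold symmetry, $X_a=X/3$ and $Y_a=Y/3$, which gives the identity. \hfill$\square$

\medskip
Overlapping voids can leave O atoms with one B neighbor. The corresponding random model that keeps every O two-coordinated is an {\it ideal solution} of triangular voids. On a periodic lattice, each allowed configuration receives a weight equal to a product of activities, one factor $\lambda_m$ for each void of side $m$.

Suppose the energy is a sum of B--N and B--O bond energies. A void of side $m$ changes the composition and the bond counts as $m$ voids of side 1 do, apart from the transfer of BN units to the bulk, which costs nothing. Then $\lambda_m=\lambda_1^m$. An added cost for each missing B atom gives $\lambda_m\le\lambda_1^m$.

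\medskip\noindent
{\bf Result 4.} {\it Every ideal solution has $Z\le2Y\sum_m\lambda_m$ and $\lambda_1\le s/6W$. If $\lambda_m\le\lambda_1^m$ and $s<6W$, then
\begin{equation}\label{ideal}
Z\le\frac{2Ys}{6W-s}.
\end{equation}}

\noindent
{\it Proof.} We use insertion and deletion, as in Widom's method.\cite{widom} Let $h_m$ be the expected number of voids of side $m$, so that $s=6\sum mh_m$. A void of side 1 can be inserted precisely at a BN$_3$ site. Hence $h_1=\lambda_1W$, and $\lambda_1\le s/6W$.

An edge contact supplies two O neighbors, so every BO$_3$ atom is a corner atom of some void. Deleting that void divides the weight by $\lambda_m$ and turns the atom into BNO$_2$. Given the resulting configuration, the deleted void must have contained one of the two other cation sites attached to the atom's N. For each of these sites and each $m$, only one placement makes the atom a corner atom. Thus $Z\le2Y\sum\lambda_m$. Summing the geometric series gives Eq.~(\ref{ideal}). \hfill$\square$

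\medskip
Finally we ask what the spectrum determines about the voids when their arrangement is unrestricted. Let $\bar m$ be their number-averaged side.

\medskip\noindent
{\bf Result 5.} {\it In the triangular void model,
\begin{equation}\label{side}
1\ \le\ \bar m\ \le\ \frac{X+2Y+3Z}{X+Z}.
\end{equation}
If $Y\le X$ and $7Y\le6W$, as for all four samples, every value in this interval occurs with the given $W:X:Y:Z$ in the limit of large layers.}

\medskip\noindent
{\it Proof.} For $h$ voids, $s=6h\bar m$. Every B atom with an odd number of O neighbors is a corner atom, so $X+Z\le6h$. This proves Eq.~(\ref{side}).

To reach the lower end, place voids of side 1 on the $\sqrt7\times\sqrt7$, $2\times2$ and $\sqrt3\times\sqrt3$ superlattices. Every remaining B atom then has one, two or three O neighbors, respectively. Large patches of these phases and of perfect BN give any four intensities, with a vanishing contribution from patch boundaries.

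To reach the upper end, note that the defective sites of a void of side 3 form $H_{12}$, in which each coordinate takes four consecutive values. Translate this set by the vectors $2q$, where $\sum q_a=0$ and $q_1\equiv q_2\equiv q_3\pmod3$. Each nonzero translation has a coordinate of magnitude at least 4, so the copies are disjoint. The superlattice has index 12, so they cover every anion site. The resulting phase has six B atoms per void, all BO$_3$.

Use $Z/6$ voids in this phase and $(X-Y)/6$ voids in the $\sqrt7\times\sqrt7$ phase. Add $Y/6$ isolated voids of side 3, each in a $5\times5$ cell containing six BN$_2$O, six BNO$_2$ and seven BN$_3$ atoms. Perfect BN supplies the rest of $W$. The total is $h=(X+Z)/6$, as required. Mixtures of the two constructions give all intermediate values. \hfill$\square$

\begin{flushleft}
{\bf DISCUSSION}
\end{flushleft}

Table 1 shows that the satellites cannot come mainly from isolated point defects. A substitutional O atom has $n=1$, and an O-terminated B vacancy has $n=3$. With two-coordinated O, the films require $\bar n$ of about 21 to 32 or more, which is 1.1 to 1.7 nm$^2$ of nitrogen-free layer. Yet by Result 5 the mean void side is below 3, corresponding to six missing B atoms. Within the void model, the domains must therefore include aggregates of voids that share BO$_3$ atoms. The estimate $\bar m=1+2Y/X$, which follows from the rim count for isolated voids, does not apply to such films, since $\bar m=1$ fits each spectrum equally well.

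Chance contacts do not account for the aggregation. The measured $Z$ exceeds the maximum for independent defects by factors of 2.7 to 6.4, and all four samples violate Eq.~(\ref{ideal}). The test in Eq.~(\ref{bool}) predicts a limit from $W$, $X$ and $Y$ alone, so it remains valid if part of $Z$ comes from oxide outside the layers. Either more than 60\% of $Z$ belongs to such a separate oxide, or the defects within the layers are correlated or unevenly distributed.

A mild concentration gradient does not explain the excess either. For locally random substitution with probability at most $\theta$, the binomial weights give $Z/Y\le\theta/[3(1-\theta)]$. Every sample then requires $\theta\ge3Z/(Y+3Z)>0.75$, that is, regions that are mostly oxide.

The rBN powder yields nearly the same domain bounds as film 3. On the present assignment, the resemblance noted in Ref.~\cite{chaiken} reflects a similar degree of oxide segregation in the two materials and is not evidence of rhombohedral stacking.

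The main physical uncertainty is assumption (iii). Oscillator strengths may differ between sites, the published areas carry no error bars, and $Z$ lies near a fitted background step. The conclusions tolerate a large error in this line. If $Z$ is halved, every sample still has $\nu_3>5$ and $\nu_2>11$ and still violates Eq.~(\ref{bool}). All but film 1 still violate Eq.~(\ref{ideal}). If oxide outside the layers is present, Results 2, 4 and 5 apply with $Z$ replaced by its part within the layers.

The results have other limits. They refer to the probed volume and do not cover non-hexagonal rings or under-coordinated N. They constrain the size of a domain but not its shape; a long ribbon two rows wide, for example, has $X=Y=Z$. Result 4 excludes ideal solutions only when $\lambda_m\le\lambda_1^m$. Finally, Eq.~(\ref{nu2}) is exact for isolated B vacancies but is not claimed to be optimal in general. Hexagonal patches of the $\sqrt3\times\sqrt3$ phase, with $k$ vacancies on a side, have $(X,Y,Z)=6\,(k,\,k-1,\,(k-1)^2)$ and $n=9k^2-9k+3$. They exceed $\nu_2$ by a factor that tends to $4/3$.

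\begin{flushleft}
{\bf CONCLUSIONS}
\end{flushleft}

Under three stated assumptions, the B K-edge $\pi^*$ intensities of $sp^2$ BN give closed-form bounds on structure beyond the first coordination shell. For the laser deposited films, the secondary phase responsible for the satellites consists of nitrogen-free domains with a mean size of at least 9 to 14 sites, or about 21 to 32 sites for two-coordinated oxygen. The first bound cannot be improved by more than 6\% from these data. Independent point defects, independent convex voids and the bond-additive ideal solution of triangular voids are all inconsistent with the spectra. The same formulas apply to any x-ray absorption or energy-loss spectrum that resolves the four lines.

\end{document}
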